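\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{r}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\wht}{\widehat}
\newcommand{\Mt}{M_\tau}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Conformally K\"ahler quasi-Einstein metrics]
{A short proof of Maschler's theorem on conformally K\"ahler quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a K\"ahler metric, not locally a K\"ahler product, with a nonconstant Killing
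potential $\tau$. In real dimension at least six, Maschler determined the local structure
of $g$ when $g/\tau^2$ is nontrivially quasi-Einstein and the associated function depends
only on $\tau$. His proof uses the structure theory of special K\"ahler-Ricci potentials
and a computer calculation for a system of two second order equations. We derive both the
classification and its converse from one identity, obtained by differentiating a
coefficient of the conformally transformed equation. The proof needs only textbook
K\"ahler geometry, and it applies unchanged in real dimension four.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ with Ricci tensor $\ri$ and a nowhere zero function $f$ form a
\emph{quasi-Einstein pair} if
\begin{equation}\label{qe}
\ri-(a/f)\nabla df=\lambda g
\end{equation}
for constants $a>0$ and $\lambda$. For positive $f$, the left side is the Bakry-Emery
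tensor of $(g,-a\log f)$ with parameter $a$, see \cite{csw}. The pair is
\emph{nontrivial} if $f$ is nonconstant. When $a$ is an integer, \eqref{qe} describes the
bases of Einstein warped products \cite{kk}, and compact examples are due to L\"u, Page
and Pope \cite{lpp}.

Case, Shu and Wei \cite{csw} proved that a nontrivial compact example is never K\"ahler.
Maschler \cite{mas} then studied examples that are conformal to K\"ahler metrics, and
obtained the theorem below, with $n\ge6$ in its first part. Our purpose is to give a
simpler proof. SKR pairs and Calabi pairs are defined in Sections \ref{sec-skr} and
\ref{sec-geo}.

\begin{Main}\label{A}
Let $(M,g)$ be a connected K\"ahler manifold of real dimension $n=2m\ge4$, having a point
in no neighborhood of which $g$ is a local product of K\"ahler metrics. Let $\tau$ be a
nonconstant Killing potential, and let $(g/\tau^2,f)$ be a nontrivial quasi-Einstein pair
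on $M\setminus\tau^{-1}(0)$ with $df\we d\tau=0$. Then:
\begin{enumerate}
\item[(i)] $(g,\tau)$ is an SKR pair;
\item[(ii)] $M$ is locally biholomorphic to an open set in a $\CP^1$ bundle over a
K\"ahler-Einstein manifold $(N,h)$, and near any point with $d\tau\neq0$ this can be
arranged so that $(g,\tau)$ or $(g,-\tau)$ becomes a Calabi pair over $(N,h)$;
\item[(iii)] $f=K\tau^{-1}+L$, where the constants $K$ and $L$ are both nonzero.
\end{enumerate}
Conversely, for every even $n\ge4$ and every $a>0$ there are an $n$-dimensional SKR pair
$(g,\tau)$, with $g$ irreducible in the above sense, and constants $K,L\ne0$, such that
$(g/\tau^2,K\tau^{-1}+L)$ is a nontrivial quasi-Einstein pair.
\end{Main}

Two points in the statement need comment. First, $f$ can be rescaled separately on each
component of $M\setminus\tau^{-1}(0)$, so nontriviality and (iii) have to be understood
on each component. We show that $L/K$ is the same on all of them. Second, the word
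``locally'' does not appear in the version of (ii) in \cite{mas}. The theorem is, however,
described there as local, and what its proof supplies is the local model in (ii). The
global reading is false, as we show in an appendix which the proof does not use.

The argument in \cite{mas} draws on the theory of Derdzinski and Maschler
\cite{local,skrp} and on \cite{confsol}. It takes from there a criterion for being an SKR
pair, the fact that a certain eigenvalue $\phi$ of $\nabla d\tau$ vanishes everywhere or
nowhere, the constancy of $c=\tau-|\nabla\tau|^2/(2\phi)$, and the local classification of
SKR pairs. It then derives two second order equations for $\phi$, and finds by symbolic
computation that they have a common nonzero solution only if $2cL/K=-1$. We use none of
these results. Besides elementary properties of Killing and holomorphic vector fields, we
quote only the conformal change formulas, the local formula for the Ricci form, and the
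local de Rham theorem. (The corollary for compact $M$ in \cite{mas} comes from combining
(i) with the global classification in \cite{skrp}, and we do not revisit it.)

Several of our ingredients are known. Proposition \ref{conf} is the opening step of
\cite{mas}. Equation \eqref{closed} goes back to \cite[Lemma 6.1]{local}. The relations
\eqref{two} appear, in an equivalent form, in work of Derdzinski and Piccione
\cite[\S2]{dp}; their Theorems A and B, which rely on \cite{local}, can also be used to
obtain (i) for $n=4$. For Ricci solitons in dimension four, Tran \cite[Lemma 3.4]{tran}
combines the first of those relations with the conformal change formula. The model metrics
are Calabi's \cite{cal}, in the momentum description of \cite{hs}. For $U(2)$-invariant
metrics in dimension four, Batat, Hall, Jizany and Murphy \cite[\S3]{bhjm} obtained the
relation between the constants, and a formula like \eqref{sol}, from first order
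equations.

The simplification comes from the identity \eqref{key} of Section \ref{sec-rh}, which is
used twice. For a quasi-Einstein pair its left side vanishes. This gives the SKR property,
the eigenvalue $\phi$ and the value of $c$ together, before any ordinary differential
equation is written (Section \ref{sec-skr}), and the local model can then be read off in a
holomorphic chart (Section \ref{sec-geo}). For the model its right side vanishes. This
reduces \eqref{qe} to one linear first order equation (Section \ref{sec-ode}).

\section{The Ricci-Hessian equation and an identity}\label{sec-rh}

Throughout, $(M,J,g)$ is a connected K\"ahler manifold of real dimension $n=2m\ge4$, and
$\tau$ is a nonconstant \emph{Killing potential}, meaning that $J\nabla\tau$ is a Killing
field. Equivalently, $\nabla\tau$ is holomorphic, or $\nabla d\tau$ is Hermitian. Put
\[
v=\nabla\tau,\qquad Q=g(v,v),\qquad Y=\Delta\tau=\mathrm{tr}\,\nabla d\tau .
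\]
A prime stands for $d/d\tau$, and $d^cF=-dF\circ J$. The $2$-forms
\[
\omega=g(J\cdot,\cdot),\qquad \rho=\ri(J\cdot,\cdot),\qquad
\beta=\nabla d\tau(J\cdot,\cdot)=\tfrac12dd^c\tau
\]
are closed, and
\begin{equation}\label{boch}
2\nabla d\tau(v,\cdot)=dQ,\qquad 2\,\ri(v,\cdot)=-dY .
\end{equation}
The second formula holds because $\mathrm{tr}\,\nabla^2v$ equals $\nabla Y+\ri(v)$, as $v$
is a gradient, and also $-\ri(v)$, as $Jv$ is Killing. The zeros of $v$ form a proper
analytic subset. Hence $\Mt=\{d\tau\neq0\}$ is dense and meets every connected open set in
a connected set. In particular, the level sets of $\tau$ are nowhere dense.

For $\wht g=g/\tau^2$, the conformal change formulas \cite[1.159]{bes} read
\begin{align*}
\wht\ri&=\ri+(n-2)\tau^{-1}\nabla d\tau+[\tau^{-1}Y-(n-1)\tau^{-2}Q]\,g,\\
\wht\nabla df&=\nabla df+\tau^{-1}[d\tau\otimes df+df\otimes d\tau-g(v,\nabla f)\,g].
\end{align*}
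Where $f$ is a function of $\tau$, they give
\begin{equation}\label{change}
\wht\ri-\frac af\,\wht\nabla df-\lambda\wht g
=\ri+\al\nabla d\tau-\gamma g-\frac{a(\tau f)''}{\tau f}\,d\tau\otimes d\tau,
\end{equation}
with $\al=(n-2)/\tau-af'/f$ and with $\gamma$ defined by
\begin{equation}\label{gamma}
\tau^2\gamma=\lambda+Q-\tau(Y-\al Q).
\end{equation}
If $f=K(\tau^{-1}+k)$ for constants $K\ne0$ and $k$, then $1+k\tau\neq0$,
\begin{equation}\label{alpha}
\tau\al=n-2+\frac a{1+k\tau},
\end{equation}
and $(\wht g,f)$ is quasi-Einstein exactly when the \emph{Ricci-Hessian equation}
\begin{equation}\label{rh}
\ri+\al\nabla d\tau=\gamma g
\end{equation}
holds. No other $f$ can occur:

\begin{Proposition}\label{conf}
If $(g/\tau^2,f)$ is a nontrivial quasi-Einstein pair with $df\we d\tau=0$, then on each
component of $M\setminus\tau^{-1}(0)$ we have $f=K(\tau^{-1}+k)$ for constants $K\neq0$
and $k$.
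\end{Proposition}

\begin{proof}
Near a noncritical point $f$ is a function of $\tau$, and \eqref{change} vanishes. The
tensors $\ri$, $\nabla d\tau$ and $g$ are Hermitian, while $d\tau\otimes d\tau$ is not.
So $(\tau f)''=0$. The noncritical points of a component form a connected dense subset of
it, so $\tau f=K+L\tau$ on the whole component. Nontriviality gives $K\ne0$.
\end{proof}

The next lemma does not assume \eqref{rh}.

\begin{Lemma}\label{lem}
Given constants $a,k,\lambda$, define $\al$ and $\gamma$ by \eqref{alpha} and
\eqref{gamma} where $\tau(1+k\tau)\neq0$, and set
\[
\ep=dY-\al\,dQ+2\gamma\,d\tau,\qquad \eta=\frac{Y\,d\tau-dQ}{n-2}.
\]
Then
\begin{equation}\label{key}
\tau\ep+\tau^2(d\gamma-\al'\eta)
=\frac a{(1+k\tau)^2}\,\bigl[(1+2k\tau)\,\eta-kQ\,d\tau\bigr].
\end{equation}
\end{Lemma}

\begin{proof}
The differential of \eqref{gamma} is
\[
\tau\ep+\tau^2d\gamma=-(n-2)\eta+(\tau\al)'Q\,d\tau .
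\]
Subtract $\tau^2\al'\eta$ from both sides, and note that \eqref{alpha} gives
\[
(\tau\al)'=-\frac{ak}{(1+k\tau)^2},\qquad
\tau^2\al'+n-2=-\frac{a(1+2k\tau)}{(1+k\tau)^2}.\qedhere
\]
\end{proof}

\section{The SKR condition}\label{sec-skr}

On $\Mt$, let $\cV=\mathrm{span}(v,Jv)$ and $\cH=\cV^\perp$.

\begin{Definition}[\cite{local}]
The Killing potential $\tau$ is a \emph{special K\"ahler-Ricci potential}, and $(g,\tau)$
an \emph{SKR pair}, if at each point of $\Mt$ the space $\cH$ lies in an eigenspace of
$\nabla d\tau$ and in an eigenspace of $\ri$.
\end{Definition}

For an SKR pair we write $\phi$ for the eigenvalue of $\nabla d\tau$ on $\cH$. Since
$\nabla d\tau$ is Hermitian, the complex line $\cV$ also lies in an eigenspace, with an
eigenvalue $\psi$. Both are smooth functions on $\Mt$.

\begin{Proposition}\label{skr}
Under the hypotheses of Proposition \ref{conf}, $(g,\tau)$ is an SKR pair, the constant
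$k$ is the same on all components, and
\begin{equation}\label{phi}
(1+2k\tau)\,\phi=kQ\qquad\text{on }\Mt .
\end{equation}
\end{Proposition}

\begin{proof}
Write \eqref{rh} as $\rho+\al\beta=\gamma\omega$ and apply $d$, to get
\begin{equation}\label{closed}
\al'\,d\tau\we\beta=d\gamma\we\omega .
\end{equation}
We claim that
\begin{equation}\label{two}
\ep=0,\qquad d\gamma=\al'\eta .
\end{equation}
By \eqref{boch}, the first relation is \eqref{rh} evaluated on $v$. The second is the
trace of \eqref{closed}. Indeed, for a $1$-form $\xi$, a Hermitian symmetric tensor $b$
and an orthonormal basis $e_1,\dots,e_n$,
\[
\sum_i\bigl(\xi\we b(J\cdot,\cdot)\bigr)(e_i,Je_i,\cdot)
=(\mathrm{tr}\,b)\,\xi-2b(\xi^\sharp,\cdot),
\]
so \eqref{closed} gives $\al'(Y\,d\tau-dQ)=(n-2)\,d\gamma$.

By \eqref{two}, the left side of \eqref{key} vanishes. As $a\neq0$, it follows that
$(1+2k\tau)\eta=kQ\,d\tau$. The rational function $\al$ has a pole at $0$, so $\al'$ has
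finitely many zeros. Thus $\tau$, $1+2k\tau$ and $\al'$ are all nonzero on a dense open
subset of $\Mt$. On that subset, put $\phi=kQ/(1+2k\tau)$. Then
$d\gamma=\al'\eta=\al'\phi\,d\tau$, and \eqref{closed} becomes
\[
d\tau\we(\beta-\phi\,\omega)=0 .
\]
So $\beta=\phi\,\omega$ on $v^\perp$. Since $J\cH=\cH\subset v^\perp$, the Hermitian tensor
$b=\nabla d\tau-\phi g$ satisfies $b(\cH,v^\perp)=0$. For $X\in\cH$ we then also have
$b(X,v)=b(JX,Jv)=0$. Hence $\cH$ lies in the $\phi$-eigenspace of $\nabla d\tau$ and, by
\eqref{rh}, in an eigenspace of $\ri$. By continuity, $(g,\tau)$ is an SKR pair, and
\eqref{phi} holds where $\tau\ne0$.

Near a point of $\Mt$ with $\tau=0$, the function $k=\phi/(Q-2\tau\phi)$ extends
continuously across the hypersurface $\tau=0$, so it has the same value on both sides.
Since $\Mt$ is connected, $k$ is a single constant, and \eqref{phi} holds on all of $\Mt$.
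\end{proof}

\begin{Proposition}\label{prod}
If $k=0$ in Proposition \ref{skr}, then $g$ is a product of K\"ahler metrics near every
point of $M$.
\end{Proposition}

\begin{proof}
Here $\phi=0$, so on $\Mt$ we have $\nabla v=(Y/2)\Pi$, where $\Pi$ is the orthogonal
projection onto $\cV$. Thus $\nabla v$ and $\nabla(Jv)$ take values in $\cV$, and $\Pi$ is
parallel. By continuity, $|\nabla v|^2=Y^2/2$ on all of $M$. A nonzero Killing field cannot
vanish at a point together with its covariant derivative, so $Y\neq0$ at the zeros of $v$.
Therefore $2\nabla v/Y$ extends $\Pi$ smoothly across them. The extension is a parallel,
$J$-linear orthogonal projection of rank two, and the local de Rham theorem applies.
\end{proof}

\section{Local geometry}\label{sec-geo}

We recall Calabi's construction. Let $(N,h)$ be a K\"ahler manifold of complex dimension
$m-1$, with K\"ahler form $\omega_h$ and Ricci form $\rho_h$. Let $\cL\to N$ be a Hermitian
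holomorphic line bundle, let $t$ be the logarithm of the norm on $\cL\setminus N$, and put
$\theta=d^ct$. Suppressing pullbacks, assume that $d\theta=\omega_h$. In a local
trivialization with fiber coordinate $e^{s+iy}$ we have $t=s+F$ for a function $F$ on the
base, and the assumption says that $dd^cF=\omega_h$. So, locally, such a bundle exists for
every $h$.

Choose a constant $c$ and a positive smooth function $Q$ on an open interval
$I\subset(c,\infty)$. Define an $I$-valued function $\tau$ of $t$ by $dt=d\tau/Q(\tau)$,
and write $x=\tau-c$. On the open subset of $\cL\setminus N$ where $\tau$ is defined, set
\begin{equation}\label{calabi}
g=x\,h+Q\,(dt^2+\theta^2),\qquad \omega=x\,\omega_h+d\tau\we\theta=d(x\theta).
\end{equation}
This metric is K\"ahler, and we call $(g,\tau)$ a \emph{Calabi pair}. The gradient of
$\tau$ is the holomorphic field $\partial_s$, whose squared length is $Q$. Moreover,
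\begin{equation}\label{curv}
2\beta=d(Q\theta),\qquad Y=Q'+(m-1)Q/x,\qquad 2\rho=2\rho_h-d(Y\theta).
\end{equation}
The first formula holds as $d^c\tau=Q\theta$. It shows that $\nabla d\tau$ has the
eigenvalues $Q/(2x)$ on $\cH$ and $Q'/2$ on $\cV$, which gives the second. For the third,
note that $\omega^m=m\,x^{m-1}Q\,ds\we dy\we\omega_h^{m-1}$. The formula
$2\rho=-dd^c\log\det(g_{i\bar\jmath})$ thus yields $2\rho=2\rho_h-dd^c\log(x^{m-1}Q)$, and
$d^c\log(x^{m-1}Q)=Y\theta$.

\begin{Proposition}\label{model}
Let $(g,\tau)$ be an SKR pair such that $\tau>c$ and $Q=2(\tau-c)\phi$ on $\Mt$, for a
constant $c$. Then near each point of $\Mt$ some biholomorphism identifies $(g,\tau)$ with
the restriction to an open set of a Calabi pair with the same $c$.
\end{Proposition}

\begin{proof}
By \eqref{boch}, $dQ=2\psi\,d\tau$. So, locally, $Q$ is a function of $\tau$, and we can
choose $t$ with $dt=d\tau/Q$. Put $\theta=d^ct=g(Jv,\cdot)/Q$. The $\cV$-component of
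$\omega$ is $d\tau\we\theta$; let $\omega_\cH$ be its $\cH$-component. Comparing
\[
2\beta=2\phi\,\omega_\cH+2\psi\,d\tau\we\theta
\quad\text{with}\quad
2\beta=d(Q\theta)=Q\,d\theta+2\psi\,d\tau\we\theta,
\]
we find $\omega_\cH=(\tau-c)\,d\theta$.

As $v$ is holomorphic and nonzero, there are holomorphic coordinates $(z,s+iy)$, with $z$
in a ball $N\subset\mathbb C^{m-1}$, in which $v=\partial_s$ and $Jv=\partial_y$. From
$dt(v)=1$ and $dt(Jv)=0$ we get $t=s+F(z)$. Hence $d\theta=dd^cF$ is the pullback of a
closed $(1,1)$-form $\omega_h$ on $N$, which is positive because $d\theta$ is positive on
$\cH$. Thus $\omega$ has the form \eqref{calabi}. The required map is
$(z,s+iy)\mapsto(z,e^{s+iy})$, into $\cL=N\times\mathbb C$ with the norm
$|(z,\zeta)|=e^{F(z)}|\zeta|$.
\end{proof}

\section{The differential equation and its solutions}\label{sec-ode}

\begin{Proposition}\label{ode}
Let $(g,\tau)$ be a Calabi pair with $c\neq0$ and $0,2c\notin I$, and let $k=-1/(2c)$. Then
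$(g/\tau^2,\tau^{-1}+k)$ is a quasi-Einstein pair with constants $a,\lambda$ if and only
if, for some constant $\kappa$, we have $\rho_h=\kappa\,\omega_h$ and
\begin{equation}\label{first}
\tau(2c-\tau)\Bigl[Q'+\Bigl(\frac{m-1}x-\al\Bigr)Q\Bigr]+2xQ=2(\kappa\tau^2-\lambda x),
\end{equation}
with $\al$ given by \eqref{alpha}.
\end{Proposition}

\begin{proof}
Use the notation of Lemma \ref{lem}, and let $S=Y-\al Q+2x\gamma$, a function of $\tau$. By
\eqref{gamma} and \eqref{curv}, equation \eqref{first} says that $S=2\kappa$. By
\eqref{calabi} and \eqref{curv},
\[
2(\rho+\al\beta-\gamma\omega)=(2\rho_h-S\,\omega_h)-\ep\we\theta,
\]
where $\ep$ is a multiple of $d\tau$. So \eqref{rh} holds if and only if
$2\rho_h=S\,\omega_h$ and $\ep=0$. Since $\rho_h$ and $\omega_h$ do not depend on $\tau$,
the first condition means that $S$ is a constant $2\kappa$ and $\rho_h=\kappa\,\omega_h$.

It remains to see that the first condition implies the second. Here
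$\eta=Q\,d\tau/(2x)$ and $1+2k\tau=2kx$, so the right side of \eqref{key} vanishes.
Therefore
\[
dS=\ep+2x\,(d\gamma-\al'\eta)=\ep-\frac{2x}\tau\,\ep=\frac{2c-\tau}{\tau}\,\ep ,
\]
and $\ep=0$ whenever $S$ is constant.
\end{proof}

Since $\al=(n-2+a)/\tau-a/(\tau-2c)$, the left side of \eqref{first} equals
$\tau(2c-\tau)\,Q_0\,(Q/Q_0)'$, where
\[
Q_0=|\tau|^{n-1+a}\,|\tau-2c|^{1-a}\,(\tau-c)^{1-m}.
\]
The solutions of \eqref{first} are thus
\begin{equation}\label{sol}
Q=Q_0\int\frac{2\,[\kappa\tau^2-\lambda(\tau-c)]}{\tau(2c-\tau)\,Q_0}\,d\tau .
\end{equation}
The constants $\kappa$ and $\lambda$ are unrestricted, and the constant of integration can
be chosen to make $Q$ positive near any given point of $I$. In the special case
$m\lambda=2c\kappa(n-1+a)$ one gets $Q=2\kappa(\tau-c)/m+CQ_0$ with $C$ constant. These are
the solutions written down in \cite[\S6]{mas}.

\begin{Remark}\label{irr}
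For a solution of the above equations, $g$ is not a K\"ahler product near any point where
$\al\,(Q/x)'\neq0$. Indeed, $\psi-\phi=x(Q/x)'/2$, so by \eqref{rh} the complex line $\cV$
is a full eigenspace of $\ri$ near such a point. In a K\"ahler product it would be tangent
to one factor. The tangent distribution of that factor is parallel and contains $v$. It
then contains $\nabla_Xv=\phi X$ for all $X\in\cH$, and as $\phi\neq0$, it is the whole
tangent bundle.
\end{Remark}

\section{Proof of Theorem \ref{A}}

Propositions \ref{conf} and \ref{skr} give (i), and show that $f=K(\tau^{-1}+k)$ with
$K\neq0$. By Proposition \ref{prod} and the irreducibility hypothesis, $k\neq0$. This
proves (iii).

Put $c=-1/(2k)$. Then \eqref{phi} reads $Q=2(\tau-c)\phi$, so $\tau\neq c$ on the connected
set $\Mt$. Replacing $(\tau,K,k,c)$ by their negatives if necessary, we may assume that
$\tau>c$ there. Near a point of $\Mt$, Proposition \ref{model} identifies $(g,\tau)$ with a
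Calabi pair. That pair is invariant under rotations of the fibers, so after shrinking $N$
and $I$ it satisfies \eqref{rh} wherever $\tau\neq0,2c$. Proposition \ref{ode}, applied to
subintervals avoiding these values, shows that $h$ is Einstein and that $Q$ is given by
\eqref{sol}. Finally, $\cL$ is open in the $\CP^1$ bundle
$\mathbb P(\cL\oplus\mathcal O)$ over $N$. At a critical point (ii) asserts only a
biholomorphism, and any chart provides one into $\mathbb C^{m-1}\times\CP^1$. This proves
(ii).

For the converse, take any K\"ahler-Einstein $(N,h)$ with a bundle $\cL$ as in Section
\ref{sec-geo}, any $c\neq0$, and any positive solution \eqref{sol}. By Proposition
\ref{ode}, the Calabi pair makes $(g/\tau^2,\tau^{-1}-1/(2c))$ a nontrivial quasi-Einstein
pair, and by Proposition \ref{skr} it is an SKR pair. For instance, take $h$ flat,
$\lambda=0$, $c=-1$, $I=(0,\infty)$ and
\[
Q=\tau^{n-1+a}(\tau+2)^{1-a}(\tau+1)^{1-m},\qquad f=\tau^{-1}+\tfrac12 .
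\]
Here $\al>0$ and $Q/x$ is nonconstant, so $g$ is irreducible by Remark \ref{irr}.\qed

\appendix
\section{An obstruction to a global embedding}

We show that the word ``locally'' cannot be removed from part (ii) of Theorem \ref{A}.

\begin{Proposition}
For every $m\ge3$ there are $M,g,\tau,f$ satisfying the hypotheses of Theorem \ref{A} such
that $M$ is not biholomorphic to an open set in any holomorphic $\CP^1$ bundle over a
K\"ahler manifold.
\end{Proposition}

\begin{proof}
Let $\cL$ be the tautological bundle over $\CP^{m-1}$ with its standard norm, so that $h$
is the Fubini-Study metric with $\kappa=m$. Take $c=-1$ and $\lambda=(m+3)/2$, and let $Q$
solve \eqref{first} near $\tau=1$ with $Q(1)=0$. The equation gives $Q'(1)=2$, so we obtain
a Calabi pair with $I=(1,1+\delta)$ for small $\delta>0$.

The squared norm $R=e^{2t}$ satisfies $d\log R=2\,d\tau/Q$, and $2/Q-1/(\tau-1)$ is smooth
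at $\tau=1$. Hence $\tau=1+R\,p(R)$, with $p$ smooth and positive near $0$. Consequently
$\tau$ and
\[
\omega=d(x\theta)=2\omega_h+\tfrac12\,d\bigl(p(R)\,d^cR\bigr)
\]
extend smoothly across the zero section $D$. Along $D$ the form
$\omega=2\omega_h+\frac12p(0)\,dd^cR$ is positive. By continuity and Remark \ref{irr}, the
hypotheses of Theorem \ref{A} hold on a disc bundle $W$ around $D$, with
$f=\tau^{-1}+\frac12$.

Choose a small closed ball $\Sigma$ of real dimension $n-1$ in $W\setminus D$. Take copies
of $W\setminus\partial\Sigma$ indexed by $\mathbb Z$, slit each along $\Sigma$, and glue
one side of each slit to the opposite side of the next. This gives a connected covering
space $M$ of $W\setminus\partial\Sigma$, and the pulled back data satisfy the hypotheses of
Theorem \ref{A}. The manifold $M$ contains disjoint copies $D_j$, $j\in\mathbb Z$, of
$\CP^{m-1}$, each with normal bundle $\mathcal O(-1)$.

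Suppose that $M$ is open in a $\CP^1$ bundle $\pi:E\to B$, where $B$ is connected and has a
K\"ahler form $\omega_B$. As $m-1\ge2$, the map $\pi$ is nonconstant on $D_0$, and hence on
some line in $D_0$. So $\pi^*\omega_B$ has a nonzero class in $H^2(D_0;\mathbb R)$, and
$\int_{D_0}\pi^*\omega_B^{m-1}\neq0$. The top degree form $\omega_B^{m-1}$ is therefore not
exact, which forces $B$, and with it $E$, to be compact. But lines $\ell_j\subset D_j$
satisfy $D_i\cdot\ell_j=-\delta_{ij}$, so they give infinitely many independent classes in
$H_2(E;\mathbb R)$. This is a contradiction.
\end{proof}

\end{document}
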